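\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Aii}{\mathcal{A}_\infty}
\newcommand{\As}{\mathcal{A}s}
\newcommand{\End}{{\sf End}}
\newcommand{\id}{{\sf id}}
\newcommand{\Br}{\operatorname{Bar}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Tensor Products of Cyclic $A_\infty$-Algebras in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amorim and Tu proved that, in characteristic zero, the tensor product of two cyclic $A_\infty$-algebras is again cyclic. We characterize, over an arbitrary field, the unital cyclic $A_\infty$-algebras $B$ such that $A\otimes B$ is cyclic for every $A$ (with alternating inner product, in characteristic two). They are the ones having a dg model with an invariant form. We extend the existence and uniqueness theorem to algebras whose inner product has weight prime to the characteristic, and we show that without any hypothesis it fails in every positive characteristic.
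\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tensor products}
If $A$ and $B$ are Frobenius algebras over a field, then so is $A\otimes B$, with the inner product
\begin{equation}\label{pairing}
\langle a_1\otimes b_1,a_2\otimes b_2\rangle=(-1)^{|b_1||a_2|}\langle a_1,a_2\rangle\langle b_1,b_2\rangle .
\end{equation}
The homotopy version of a Frobenius algebra is a \emph{cyclic $A_\infty$-algebra}, in which all the forms $\langle m_n(a_1,\ldots,a_n),a_{n+1}\rangle$ are cyclically symmetric up to the usual signs. Saneblidze and Umble \cite{SU}, and Markl and Shnider \cite{MS}, defined a tensor product of $A_\infty$-algebras with integer coefficients, which we denote by $A\otimes_0B$. It is usually not cyclic \cite{TU}, so one looks for an equivalent structure which is. By a \emph{cyclic tensor product} of $A$ and $B$ we mean an $A_\infty$-structure on the complex $A\otimes B$ which is cyclic for (\ref{pairing}), and which receives an $A_\infty$-morphism from $A\otimes_0B$ whose linear term is chain homotopic to the identity.

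In characteristic zero, Amorim and Tu \cite[Theorem 1.1]{AT} constructed a cyclic tensor product from a cyclic diagonal of the $A_\infty$-operad, and proved that it is independent of the diagonal up to cyclic quasi-isomorphism. Their proof averages over cyclic groups of all orders. Characteristic zero is also assumed in the theorem of Kontsevich and Soibelman \cite{KS1} that makes a proper Calabi--Yau structure cyclic, and in the recent work of Azubuike \cite{Az} on Calabi--Yau structures on tensor products. In positive characteristic, cyclic structures, Calabi--Yau structures and potentials are known to be different notions; see the remarks in \cite{KS2,Li}. We know of no earlier result on the existence of cyclic tensor products in that case.

In this paper we work over any field $k$, of characteristic $p\geq0$. A symmetric form is called \emph{admissible} if $p\neq 2$, or if $\langle v,v\rangle=0$ for all $v$. Odd forms are always admissible. A \emph{strict model} of $B$ is a dg algebra $D$ with an $A_\infty$-quasi-isomorphism $B\to D$ and a symmetric chain map $\langle\,,\rangle:D\otimes D\to k$ which satisfies $\langle uv,w\rangle=\langle u,vw\rangle$ and induces the inner product of $B$ on homology. Here $D$ may be infinite dimensional and its form may be degenerate. Our main result is the following.

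\begin{thm}\label{main}
Let $B$ be a cyclic $A_\infty$-algebra over $k$ whose homology has a unit. The following are equivalent.
\begin{itemize}
\item[(i)] Every admissible cyclic $A_\infty$-algebra $A$ over $k$ has a cyclic tensor product with $B$.
\item[(ii)] $B$ has a strict model.
\item[(iii)] $\langle1,[c]\rangle=0$ for every cycle $c$ of the dg algebra $\Omega\Br B$ which is a sum of graded commutators.
\end{itemize}
They always hold if $p=0$. The implication \textup{(ii)}$\Rightarrow$\textup{(i)} does not require a unit.
\end{thm}

For (i)$\Rightarrow$(ii) the unit is necessary (Remark \ref{nonunital}). The main step of the proof is to turn a cycle violating (iii) into a finite dimensional algebra $A$ violating (i). This requires the cycle to be homogeneous for an auxiliary grading, which we arrange by means of a Dickson invariant.

The next theorem gives conditions which are easy to check. We write $H^i$ for $H_{-i}$.

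\begin{thm}\label{positive}
Let $B$ be a cyclic $A_\infty$-algebra over $k$.
\begin{itemize}
\item[(a)] Suppose that $p=0$, or that $B$ has an additional grading by an abelian group $\Lambda$, preserved by the operations, for which the inner product has weight $\lambda\notin p\Lambda$. Then $B$ has a cyclic lift (Definition \ref{lift}). This defines a cyclic tensor product of $B$ with every cyclic $A_\infty$-algebra, which is independent of the lift up to cyclic isomorphism.
\item[(b)] Suppose that $p$ is odd, $B$ is $\ZZ$-graded, $H^0(B)$ is spanned by a unit, and $H^i(B)=0$ for all other $i<\ell$, where $\ell\geq1$. If the inner product pairs $H^i$ with $H^{\delta-i}$ and
\[\delta\leq p(\ell-1)+2,\]
then $B$ has a cyclic tensor product with every cyclic $A_\infty$-algebra.
\end{itemize}
\end{thm}

For $p=0$, part (a) is the theorem of Amorim and Tu, since every cyclic diagonal gives a cyclic lift. Part (b) covers, for example, all simply connected algebras with $\delta\leq p+2$.

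\subsection{Counterexamples and diagonals}
One would like to remove the hypothesis on the characteristic from \cite[Theorem 1.1]{AT} altogether. This is impossible for every prime. For $p>0$, let $q$ be the least power of $p$ with $q\geq4$. Thus $q=4,9,5,7,11,\ldots$ for $p=2,3,5,7,11,\ldots$

\begin{thm}\label{counter}
Over every field of characteristic $p>0$ there are $\ZZ$-graded, strictly unital, admissible cyclic $A_\infty$-algebras $A$ and $B$, of dimensions $2q-2$ and $4$, such that $A\otimes_0B$ is not quasi-isomorphic to any admissible cyclic $A_\infty$-algebra. In particular they have no cyclic tensor product.
\end{thm}

In these examples the inner product of $B$ has weight $q$, and $\delta=q(\ell-1)+3$ with $\ell$ any positive odd integer. So the condition on $\lambda$ in Theorem \ref{positive}(a) cannot be dropped, and the bound in (b) is sharp for $p\geq5$ and $\ell$ odd. The same prime powers govern the operadic problem.

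\begin{thm}\label{diagonal}
A cyclic diagonal of the $A_\infty$-operad exists up to arity $n$ over a commutative ring $R$ if and only if every prime power $q$ with $4\leq q\leq n+1$ is invertible in $R$. In particular it exists in all arities only over $\mathbb{Q}$-algebras.
\end{thm}

We prove uniqueness only in the situation of Theorem \ref{positive}(a). For $p=2$, non-admissible algebras $A$ are covered by that theorem but not by Theorem \ref{main}. The Kontsevich classes studied in \cite{AT} are not considered here.

\subsection{Contents}
Section \ref{basic} recalls the definitions and proves a Darboux lemma and an obstruction to cyclicity. The existence results are in Section \ref{existence}. Section \ref{test} constructs the algebras which detect condition (iii), and proves Theorems \ref{main} and \ref{counter}. Section \ref{rings} proves Theorem \ref{diagonal}.

\subsection{Conventions}
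The grading is by $\ZZ$ or by $\ZZ/2$, differentials have degree $-1$, and we use the Koszul sign rule. Algebras need not have units. Cyclic $A_\infty$-algebras are finite dimensional, and their inner products are homogeneous, symmetric and non-degenerate. The span of the graded commutators in an algebra $T$ is denoted by $[T,T]$.

\section{Cyclic $A_\infty$-algebras}\label{basic}

\subsection{The bar construction}
Let $C$ be an $A_\infty$-algebra with suspension $V=C[1]$. Its bar construction is the coalgebra $\Br C=\bigoplus_{n\geq1}V^{\otimes n}$, with differential $b$ determined by the operations $b_n:V^{\otimes n}\to V$ of degree $-1$. We call $n$ the \emph{length}. Let $t$ be the cyclic permutation of $V^{\otimes n}$, with Koszul signs, and put
\[\Cyc C=\ker(1-t)\subset\Br C .\]
An element lies in $\Cyc C$ exactly when its coproduct is symmetric. Hence $\Cyc C$ is a subcomplex, and it is preserved by $A_\infty$-morphisms.

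A symmetric form on $C$ gives the antisymmetric form $\omega(su,sv)=(-1)^{|u|}\langle u,v\rangle$ on $V$. We regard $\omega$ as a functional on $\Br C$ supported in length two. Then the operations are cyclic if and only if $\omega\circ b=0$, and the form is admissible if and only if $\omega$ vanishes on $\Cyc C$. A \emph{cyclic isomorphism} is an $A_\infty$-isomorphism which preserves $\omega$.

We use the following standard facts, which hold over any field \cite{LH}. An $A_\infty$-structure can be transferred to a minimal one on homology, and this can be chosen strictly unital if the homology has a unit. Quasi-isomorphisms are invertible up to homotopy. The cobar construction $\Omega\Br C$ is a dg algebra, free on the desuspension of $\Br C$. The canonical $A_\infty$-morphism $C\to\Omega\Br C$ is a quasi-isomorphism, and every $A_\infty$-morphism from $C$ to a dg algebra $D$ factors through a dg algebra map $\Omega\Br C\to D$.

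\subsection{Diagonals}
As in \cite[Section 2]{AT}, $\Aii$ is the operad of cellular chains on the associahedra. It is freely generated by corollas $c_n$ of degree $n-2$, for $n\geq2$. It is a cyclic operad, and the generator $r$ of $\ZZ/(n+1)$ acts by $rc_n=(-1)^nc_n$. The augmentation $\pi:\Aii\to\As$ is a surjective quasi-isomorphism of cyclic operads. A cyclic structure on $C$ is a map of cyclic operads $\rho_C:\Aii\to\End_C$. In arity $n$ of a cyclic operad we write $t=(-1)^nr$. On $\End_C$ this corresponds to cyclically permuting the arguments of the form $\omega(f\otimes\id)$.

A \emph{diagonal} is a map of dg operads $\Delta:\Aii\to\Aii\otimes\Aii$ with $\Delta(c_2)=c_2\otimes c_2$. It satisfies
\begin{equation}\label{counit}
(\pi\otimes\id)\Delta=(\id\otimes\pi)\Delta=\id .
\end{equation}
Indeed, both composites fix $c_2$, and then fix every $c_n$ by induction, since $\partial$ is injective in the top degree of $\Aii(n)$ for $n\geq3$.

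The product $\otimes_0$ is defined by the integral diagonal $\Delta_0$ of \cite{SU,MS}. Any two $A_\infty$-morphisms $f,g$ have a tensor product, which is an $A_\infty$-morphism for $\otimes_0$ with linear term $f_1\otimes g_1$ \cite[Section 4]{LM}. If $D$ is a dg algebra, then by (\ref{counit}) the operations of $A\otimes_0D$ in arity $n\geq2$ are $m_n\otimes(\text{product})$. In that case we simply write $A\otimes D$.

\subsection{A Darboux lemma}
The next lemma is a form of the noncommutative Darboux theorem \cite{Ka,KS1}. We state it in terms of commutators, as Van den Bergh does in \cite{VdB}, because the proof then involves no division.

\begin{lem}\label{darboux}
Let $C$ be a finite dimensional $A_\infty$-algebra. Let $\Phi$ be a homogeneous functional on $\Br C$ which vanishes on boundaries and on $\Cyc C$, and whose component $\omega$ of length two is non-degenerate. Then $C$ is isomorphic, by a morphism with linear term $\id$, to a structure which is cyclic for $\omega$.
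\end{lem}

\begin{proof}
The dual of $\Br C$ is the completed free algebra on a basis $z_i$ of $V^\vee$. The functionals vanishing on $\Cyc C$ form the image of $1-t$. This is the closed span of the commutators, so it is preserved by automorphisms. It is also the closed span of the elements $[z_i,\eta]$.

Write $\omega=\sum\omega^{ij}z_iz_j$. Suppose that $\Phi-\omega$ begins in length $n\geq3$, with the term $\sum[z_i,\eta_i]$. Consider a substitution $z_i\mapsto z_i+\zeta_i$, with $\zeta_i$ of length $n-1$ and of the same degree as $z_i$. As $\omega$ is antisymmetric, it changes $\Phi$ by
\[\sum\omega^{ij}(z_i\zeta_j+\zeta_iz_j)=\sum\omega^{ij}[z_i,\zeta_j]\]
and by terms of length greater than $n$. By non-degeneracy we can solve $\sum_j\omega^{ij}\zeta_j=-\eta_i$, which removes the term of length $n$. The successive substitutions converge to an automorphism carrying $\Phi$ to $\omega$. Transporting $b$ along it gives a differential $b'$ with $\omega\circ b'=0$.
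\end{proof}

\subsection{An obstruction to cyclicity}

\begin{lem}\label{obstruction}
Let $C$ be an admissible cyclic $A_\infty$-algebra whose homology has a unit. If $\gamma\in V$ is of the form $bz$ with $z\in\Cyc C$, then $\langle1,[\gamma]\rangle=0$.
\end{lem}

\begin{proof}
The complex $\Br C$ is acyclic. Indeed, the first page of the spectral sequence of the length filtration is the bar complex of the unital algebra $H(C)$.

Let $u$ be a cycle representing the unit. As $\gamma$ is a cycle, $b(u\otimes\gamma)=\pm\gamma+b_1\eta$ for some $\eta\in V$. So $\gamma=bz'$ with $z'=\pm(u\otimes\gamma-\eta)$. The cycle $z-z'$ is a boundary, whence $\omega(z)=\omega(z')$. The left side is zero by admissibility, and the right side is $\pm\langle1,[\gamma]\rangle$.
\end{proof}

This is the only obstruction, as the following corollary shows. Applied to $C=A\otimes_0B$, it decides the problem for an individual pair of minimal unital algebras.

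\begin{cor}
Let $C$ be a finite dimensional minimal $A_\infty$-algebra with unital product, and with an admissible inner product satisfying $\langle uv,w\rangle=\langle u,vw\rangle$. Then $C$ is isomorphic to a structure cyclic for this inner product, by a morphism with linear term $\id$, if and only if $\langle1,-\rangle$ vanishes on $V\cap b(\Cyc C)$.
\end{cor}

\begin{proof}
Necessity is Lemma \ref{obstruction}. Conversely, extend $\langle1,-\rangle$ to a homogeneous functional $\tau$ on $\Br C$ which vanishes on $b(\Cyc C)$. Then Lemma \ref{darboux} applies to $\Phi=\pm\tau\circ b$, whose component of length two is $\omega$.
\end{proof}

\section{Existence of cyclic tensor products}\label{existence}

\subsection{Algebras with weights}
Let $B$ be as in Theorem \ref{positive}(a), with $\Lambda=0$ if $p=0$. The weight preserving maps form a cyclic suboperad $\mE\subset\End_B$. Put
\[\mP=\Aii\otimes\mE,\qquad \mI=(\ker\pi)\otimes\mE .\]

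\begin{defn}\label{lift}
A \emph{lift} of $B$ is a map of dg operads $\mu:\Aii\to\mP$ with $(\pi\otimes\id)\mu=\rho_B$. It is a \emph{cyclic lift} if it commutes with $r$.
\end{defn}

A cyclic lift defines, for each cyclic $A$, the cyclic structure $(\rho_A\otimes\id)\mu$ on $A\otimes B$. By (\ref{counit}), any diagonal $\Delta$ gives a lift $(\id\otimes\rho_B)\Delta$, which is cyclic if $\Delta$ is.

\begin{lem}\label{projective}
Each $\mI(n)$ is a projective $k[\ZZ/(n+1)]$-module. The map $\mP(n)^t\to\mE(n)^t$ on $t$-invariants is surjective, and its kernel $\mI(n)^t$ is acyclic.
\end{lem}

\begin{proof}
The inner product identifies $\mE(n)$ with the dual of the weight $\lambda$ part of $B^{\otimes(n+1)}$. This has a basis of words in homogeneous basis vectors, permuted up to sign by $t$. If a word has a stabilizer of order $m$, then it is an $m$-th power, so $\lambda\in m\Lambda$. Hence $m$ is invertible in $k$. Thus $\mE(n)$ is projective, and so is its tensor product with any module. Therefore the functor $M\mapsto(M\otimes\mE(n))^t$ is exact. Finally, $\ker\pi$ is bounded and acyclic in each arity, so it is a finite iterated extension of contractible two-term complexes of modules. The lemma follows.
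\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}(a)]
We construct the elements $\mu_n=\mu(c_n)\in\mP(n)^t$ by induction, following the scheme of \cite[Section 3]{AT}. The element $o=\mu(\partial c_n)$ depends only on the $\mu_j$ with $j<n$. It is an invariant cycle lying over $\partial m_n$. Choose an invariant element $\mu'$ over $m_n$. Then $o-\partial\mu'$ is a cycle in $\mI(n)^t$, so it equals $\partial h$ with $h\in\mI(n)^t$. Set $\mu_n=\mu'+h$.

We turn to uniqueness. A family of elements $g_j\in\mI(j)$ of degree $j-1$ defines, for every $A$, a coalgebra automorphism $g$ of $\Br(A\otimes B)$ with linear term $\id$. Composition of such automorphisms, and transport of a lift along one, are given by formulas in the operad $\mP$. The result of the transport is again a lift, since $\mI$ is an ideal. Identities in $\mP(n)$ may be checked on the algebras $A\otimes B$. Indeed, $\Aii(n)$ acts faithfully on the cyclic algebra $F\oplus F^\vee$, where $F$ is the free $A_\infty$-algebra on one generator truncated above arity $n$.

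We claim that every $h\in\mI(n)^t$ of degree $n-1$ is the first term of a family $g$ preserving $\omega$. Identify an operation $f$ with the form $\omega(f\otimes\id)$. The condition to be satisfied in length $N$ is
\begin{equation}\label{symplectic}
(1-t)g_{N-1}=-\sum_{i+j=N,\ i,j\geq2}\omega(g_i\otimes g_j).
\end{equation}
It holds for $N\leq n+1$ if we take $g_n=h$ and $g_j=0$ for $j<n$. For larger $N$ the right side is a known element of $\mI(N-1)$. By antisymmetry, $\omega(g_j\otimes g_i)$ is minus a rotation of $\omega(g_i\otimes g_j)$, and a term with $i=j$ is negated by $t^i$. So the right side is killed by $1+t+\cdots+t^{N-1}$. In a projective module, the kernel of this operator is the image of $1-t$. Hence (\ref{symplectic}) can be solved, which proves the claim.

Now let $\mu$ and $\mu'$ be cyclic lifts which agree in arities below $n$. Then $\mu'_n-\mu_n$ is a cycle in $\mI(n)^t$, so it equals $\partial h$ with $h$ invariant. Transport $\mu$ along the family $g$ attached to $\pm h$. The result is cyclic, because $g$ preserves $\omega$, and for the right choice of sign it agrees with $\mu'$ up to arity $n$. The successive corrections converge, and give a cyclic isomorphism between the two structures on $A\otimes B$.

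The same argument, ignoring $t$ and $\omega$, connects any two lifts by an isomorphism with linear term $\id$. Applying it to $(\id\otimes\rho_B)\Delta_0$ and $\mu$ shows that $\mu$ defines a cyclic tensor product.
\end{proof}

\subsection{Strict models}

\begin{prop}\label{sufficient}
If $B$ has a strict model, then it has a cyclic tensor product with every admissible cyclic $A_\infty$-algebra $A$.
\end{prop}

\begin{proof}
Choose a graded subspace $H\subset B$ of cycles which maps isomorphically onto homology. The inner product is non-degenerate on $H$, so $B=H\oplus H^\perp$, and $H^\perp$ is an acyclic subcomplex. Give $H$ a minimal structure with quasi-isomorphisms $B\to H$ and $H\to B$ whose linear terms are the projection and the inclusion. Let $D$ be a strict model and let $f:H\to B\to D$ be the composite. Then $f_1$ preserves the forms.

The operations of $A\otimes D$ are cyclic for the product form, and this form is admissible because the form of $A$ is. The associated functional on $\Br(A\otimes D)$ therefore vanishes on boundaries and on $\Cyc(A\otimes D)$. Its pullback along $\id\otimes f$ is a functional on $\Br(A\otimes_0H)$ with the same properties, whose component of length two is given by (\ref{pairing}). Lemma \ref{darboux} provides a cyclic structure on $A\otimes H$ isomorphic to $A\otimes_0H$.

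Take its direct sum with the complex $A\otimes H^\perp$, with no higher operations. This is a cyclic structure on $A\otimes B$. It receives a morphism from $A\otimes_0B$ whose linear term is the projection onto $A\otimes H$, and this projection is homotopic to the identity.
\end{proof}

\begin{lem}\label{trace}
Suppose that $H(B)$ has a unit, and let $B\to D$ be a quasi-isomorphism to a dg algebra. If $\langle1,[c]\rangle=0$ for all cycles $c\in[D,D]$, then $D$ carries a form making it a strict model.
\end{lem}

\begin{proof}
The hypothesis says that $\langle1,-\rangle$ vanishes on the kernel of $H(D)\to H(D/[D,D])$. It is therefore induced by a homogeneous chain map $\operatorname{Tr}:D/[D,D]\to k$. Put $\langle u,v\rangle=\operatorname{Tr}(uv)$.
\end{proof}

\subsection{Highly connected algebras}
The decomposition by necklaces in the next proof is familiar from the cyclic homology of tensor algebras \cite{Lo}.

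\begin{lem}\label{necklace}
Let $H$ be a minimal $A_\infty$-algebra, let $T=\Omega\Br H$, and let $c\in[T,T]$ be a homogeneous cycle. Suppose either that $p=0$, or that $p$ is odd, $H$ is $\ZZ$-graded with $H^i=0$ for $i<\ell$, where $\ell\geq1$, and $c$ has cohomological degree at most $p(\ell-1)+2$. Then $c\in b(\Cyc T)$.
\end{lem}

\begin{proof}
Since $p\neq2$, the image under $b_2$ of the invariant tensors of length two is $[T,T]$. So the projection to length one is a chain map $\Cyc T\to T/[T,T]$. Let $K$ be its kernel. We show that $K$ has no homology in the degree of $c$.

Give a generator $[h_1|\cdots|h_i]$ of $T$ the height $2i-1$. The product preserves the total height, and the differential of $T$ lowers it. The resulting filtration is exhaustive and bounded below, so it is enough to prove the vanishing for the differential given by $b_2$ alone. This differential has no homology on $K$ in length one.

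The complex $(\Cyc T,b_2)$ is a direct sum over necklaces, that is, cyclic words in a basis of generators. Fix a necklace with $n$ letters and symmetry group of order $m$. An invariant tensor of length $j$ is obtained by cutting it at $j$ of its $n$ gaps and summing over the starting cut, and $b_2$ erases a cut. Each cut carries one suspension, so the cuts anticommute. The summand is therefore the complex of $\ZZ/m$-invariants in the chain complex of the simplex on the $n$ gaps, twisted by a character. Length $j$ corresponds to faces with $j$ vertices.

If $m$ is invertible in $k$, this summand is exact in lengths $j\geq2$. This finishes the case $p=0$. For any $m$ it is exact in those lengths $j\geq2$ which equal $n$ or $n-1$, because taking invariants is left exact. So homology in length $j\geq2$ requires $n\geq m\geq p$ and $j\leq n-2$.

All generators of $T$ have cohomological degree at least $\ell$. If a tensor of length $j$ with $n$ letters lies in the same degree of $\Br T$ as $c$, then $c$ has cohomological degree at least $n\ell-(j-1)$. Under the conditions just found this is at least $n(\ell-1)+3\geq p(\ell-1)+3$, which is excluded.
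\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}(b)]
Choose a strictly unital minimal model $k1\oplus H$ of $B$, where $H$ is the part of positive cohomological degree. For degree reasons $H$ is closed under the operations. Put $T=\Omega\Br H$. Then $D=k1\oplus T$ is quasi-isomorphic to $B$, and $[D,D]=[T,T]$.

Let $c\in[T,T]$ be a cycle of cohomological degree $\delta$. By Lemma \ref{necklace}, $c=bz$ with $z\in\Cyc T$. Push $z$ forward along $T\to H\to B$ and apply Lemma \ref{obstruction} to get $\langle1,[c]\rangle=0$. In other degrees this equality is automatic. Lemma \ref{trace} and Proposition \ref{sufficient} complete the proof.
\end{proof}

\section{Test algebras}\label{test}

In this section we attach a cyclic $A_\infty$-algebra to a cycle which is a sum of commutators. It is a deformation of a cyclic completion in the sense of Segal \cite{Se}, and is a Koszul dual version of Keller's deformed Calabi--Yau completions \cite{Ke}.

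\subsection{Deformed trivial extensions}
Let $T$ be the free non-unital algebra on homogeneous elements $x_1,\ldots,x_l$, with a differential $d$. For an element $a$ of degree zero in the suspension of an $A_\infty$-algebra, put
\[F(a)=\sum_{n\geq1}b_n(a,\ldots,a).\]
All such sums below are finite. Let $S[1]$ be the dual of the span of the $x_i$, and let $\xi=\sum e_i\otimes x_i\in(S\otimes T)[1]$ be the canonical element. Multilinear maps on $S[1]$ are determined by their values at $(\xi,\ldots,\xi)$. The dual of $d$ is the $A_\infty$-structure on $S$ for which $F(\xi)=0$.

Let $S^+=k1\oplus S$, let $M$ be any shift of the dual bimodule of $S^+$, and let $E=S^+\oplus M$ be the square-zero extension. With the evaluation pairing, $E$ is a strictly unital, admissible cyclic $A_\infty$-algebra. Write $M=k\eps\oplus M_0$, where $\eps$ is the augmentation of $S^+$ and $M_0$ is the annihilator of $1$. Since $F(\xi)=0$, the operator
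\[b^\xi(\nu)=\sum b_n(\xi,\ldots,\xi,\nu,\xi,\ldots,\xi)\]
on $(M\otimes T)[1]$ has square zero.

Extend $\omega$ to a $T$-valued form on $(E\otimes T)[1]$. Then $\nu\mapsto\omega(\xi,\nu)$ identifies $M_0\otimes T$ with the span $T^{\geq2}$ of the words with at least two letters. Letting $t$ rotate words, with Koszul signs, we have $[T,T]=(1-t)T^{\geq2}$.

\begin{lem}\label{extension}
\begin{itemize}
\item[(a)] We have $b^\xi(\eps\otimes w)=\pm\eps\otimes dw$. For homogeneous $\nu\in M_0\otimes T$, the $\eps$-component of $b^\xi\nu$ is $\pm(1-t)\,\omega(\xi,\nu)$.
\item[(b)] Let $\beta\in(M_0\otimes T)[1]$ have degree $-1$ and satisfy $b^\xi\beta=0$. Define $\beta_n:S[1]^{\otimes n}\to M_0[1]$ by $\sum\beta_n(\xi,\ldots,\xi)=\beta$, and extend it by zero when an argument lies in $k1\oplus M$. Then the operations $b_n+\beta_n$ define a strictly unital cyclic $A_\infty$-algebra $E_\beta$.
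\end{itemize}
\end{lem}

\begin{proof}
(a) The operations of $S^+$ take values in $S$ as soon as one argument lies in $S$, and $b_1(1)=0$. By cyclicity, every operation of $E$ with one argument $\eps$ and all others in $S$ vanishes. This gives the first formula.

The $\eps$-component of $b^\xi\nu$ is computed by pairing with $1$. By cyclicity and strict unitality only the terms with $n=2$ contribute, and they give $\pm(\omega(\xi,\nu)+\omega(\nu,\xi))$. As $\omega$ is antisymmetric and $\xi$ has degree zero, $\omega(\nu,\xi)=-t\,\omega(\xi,\nu)$.

(b) No term of the $A_\infty$-relations is quadratic in the $\beta_n$. The linear terms vanish if an argument lies in $M$, since $M$ is a square-zero ideal. They cancel if an argument is $1$, by strict unitality of $E$. For arguments in $S$ it suffices to evaluate at $\xi$. By $F(\xi)=0$, the terms with $\beta_n$ outermost sum to $(\id\otimes d)\beta$. Together with the remaining terms they give $b^\xi\beta$, which is zero.

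The forms $\omega(v_0,\beta_n(v_1,\ldots,v_n))$ vanish unless all their arguments lie in $S$, and their values at $\xi$ sum to $\omega(\xi,\beta)$. By (a) this element is $t$-invariant. So the new operations are cyclic.
\end{proof}

\begin{prop}\label{testalgebra}
Suppose that the generators of $T$ have positive integer weights and that $d$ preserves weight. Let $c\in[T,T]$ be a cycle, homogeneous in degree and in weight. Then there are an algebra $A=E_\beta$, of dimension $2l+2$, and a chain $z\in\Cyc(A\otimes T)$ with $bz=\eps\otimes c$.
\end{prop}

\begin{proof}
By Lemma \ref{extension}(a) there is a homogeneous $\alpha\in M_0\otimes T$ with
\[b^\xi\alpha=\eps\otimes c-\beta,\qquad \beta\in M_0\otimes T .\]
Choose the shift in $M$ so that $\alpha$ has degree zero in the suspension. Then $\beta$ has degree $-1$, and $b^\xi\beta=\pm\eps\otimes dc=0$. Let $A=E_\beta$ and $a=\xi+\alpha$. In $A\otimes T$ we have
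\[F(a)=\beta+b^\xi\alpha=\eps\otimes c .\]
Consider the formal sum $\sum_{n\geq1}a^{\otimes n}$, the cyclic exponential of $a$ (compare \cite{GS}). It is $t$-invariant, and its boundary is $\sum_{i,j\geq0}a^{\otimes i}\otimes F(a)\otimes a^{\otimes j}$.

The weights of $T$ grade the complex $\Br(A\otimes T)$, and all components of $a$ have positive weight. If $c$ has weight $N$, let $z$ be the weight $N$ component of the formal sum. It is a finite sum, and $bz$ consists of the single term with $i=j=0$.
\end{proof}

\begin{cor}\label{detect}
In this situation, let $B$ be a cyclic $A_\infty$-algebra with unital homology, and let $\phi:T\to\Omega\Br B$ be a dg algebra map. If $A$ and $B$ have a cyclic tensor product, then $\langle1,[\phi c]\rangle=0$.
\end{cor}

\begin{proof}
Let $C$ be the cyclic tensor product. It is admissible, and its homology is the unital algebra $H(A)\otimes H(B)$. Push $z$ forward along
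\[A\otimes T\longrightarrow A\otimes\Omega\Br B\longrightarrow A\otimes_0B\longrightarrow C .\]
We get a chain in $\Cyc C$ whose boundary has length one and represents $\eps\otimes[\phi c]$. By Lemma \ref{obstruction}, $0=\langle1\otimes1,\eps\otimes[\phi c]\rangle=\pm\langle1,[\phi c]\rangle$.
\end{proof}

\subsection{Homogenization}
The algebra $D=\Omega\Br B$ need not have a weight grading. We therefore compare it with
\[D'=\Omega\Br(B\otimes uk[u]),\]
where $u$ has degree zero and weight one. Setting $u=1$ defines a dg algebra map $\phi:D'\to D$. We must lift cycles along $\phi$ without leaving the commutator subspace. This is done by the following polynomials, which are built from a Dickson invariant \cite{Di}.

\begin{lem}\label{dickson}
Let $p>0$ and $m\geq1$, and put $N=p^m-p^{m-1}$. There are symmetric polynomials $P_n\in\FF_p[u_1,\ldots,u_n]$, for $1\leq n\leq m$, homogeneous of degree $N$ and divisible by $u_1\cdots u_n$, such that
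\[P_1(u)=u^N,\qquad P_n(u_1,\ldots,u_{n-1},u_{n-1})=P_{n-1}(u_1,\ldots,u_{n-1}).\]
\end{lem}

\begin{proof}
For $0\leq n\leq m$, let $-G(u_1,\ldots,u_n)$ be the coefficient of $X^{p^{m-1}}$ in
\[\prod_{a\in\FF_p^m}(X-a_1u_1-\cdots-a_nu_n).\]
It is symmetric and homogeneous of degree $N$. It does not change when we omit an argument which is zero. By a linear change of the $a_i$, it also does not change when we omit one of two equal arguments. For $n=1$ the product is $(X^p-u^{p-1}X)^{p^{m-1}}$, so $G(u)=u^N$. For $n=0$ we have $G=0$. Define
\[P_n=\sum_{I\subset\{1,\ldots,n\}}(-1)^{|I|-1}\,G\big((u_i)_{i\in I}\big).\]
If $u_i=0$, the terms $I$ and $I\cup\{i\}$ cancel, so $u_i$ divides $P_n$. If $u_n=u_{n-1}$, the three non-empty subsets of $\{n-1,n\}$ give equal terms, with signs $+,+,-$. So $P_n$ reduces to $P_{n-1}$.
\end{proof}

\begin{prop}\label{homogenize}
Let $p>0$. Every cycle $c\in[D,D]$ is the image under $\phi$ of a cycle $c'\in[D',D']$ of the same degree which is homogeneous in weight.
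\end{prop}

\begin{proof}
Write $c$ as a sum of commutators of monomials, and choose $m$ so that each commutator contains at most $m$ factors from $B$. The monomials with at most $m$ such factors span a subcomplex of $D$. Define a map $\sigma$ from this subcomplex to $D'$ as follows: multiply a monomial with $n$ factors by $P_n(u_1,\ldots,u_n)$, where $u_i$ is the copy of $u$ attached to the $i$-th factor. This makes sense because $u_1\cdots u_n$ divides $P_n$, and the result has weight $N$.

A term of the differential of $D'$ either cuts a generator in two, or applies some $b_j$ to $j$ consecutive factors. The first kind does not affect the variables. The second kind identifies $j$ consecutive variables, which turns $P_n$ into $P_{n-j+1}$. So $\sigma$ is a chain map. It sends commutators to sums of commutators because $P_n$ is symmetric. Finally, $\phi\sigma=\id$ because $P_n(1,\ldots,1)=1$. Take $c'=\sigma c$.
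\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{trace} gives (iii)$\Rightarrow$(ii), and Proposition \ref{sufficient} gives (ii)$\Rightarrow$(i).

Let $c\in[D,D]$ be a homogeneous cycle. If $p=0$, map $c$ to $\Omega\Br H$, where $H$ is a minimal model of $B$. Lemmas \ref{necklace} and \ref{obstruction} then give $\langle1,[c]\rangle=0$. So (iii) always holds in this case.

Now let $p>0$ and assume (i). Lift $c$ to a cycle $c'$ of weight $N$ by Proposition \ref{homogenize}. The generators of $D'$ of weight at most $N$ span a finite dimensional space. They generate a dg subalgebra $T$ with $c'\in[T,T]$. Let $A$ be the algebra attached to $c'$ by Proposition \ref{testalgebra}. Corollary \ref{detect} gives $\langle1,[c]\rangle=0$, which is (iii).
\end{proof}

\subsection{Counterexamples}
Let $p>0$, let $q$ be as in the Introduction, and fix an odd integer $\ell\geq1$. Apply Lemma \ref{extension}(b) to the free algebra on one generator $y$ of degree $\ell-1$, with $d=0$, and to $\beta=x^\vee\otimes y^{q-1}$. Here $x$ spans $S$ and $x^\vee$ spans $M_0$. The hypothesis holds because $b^\xi\beta=\pm\eps\otimes(1-t)y^q=0$.

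We obtain a cyclic algebra $B$ with basis $1,x,x^\vee,\eps$. The cohomological degrees of these elements are $0,\ell,\delta-\ell,\delta$, where $\delta=q(\ell-1)+3$, and their weights are $0,1,q-1,q$. Apart from the unit laws, the non-zero operations are
\[xx^\vee=\pm\eps,\qquad x^\vee x=\pm\eps,\qquad m_{q-1}(x,\ldots,x)=\pm x^\vee .\]

\begin{proof}[Proof of Theorem \ref{counter}]
Let $T\subset\Omega\Br B$ be generated by the odd elements $y_i=[x|\cdots|x]$ with $i$ factors, for $1\leq i\leq q-2$. Give $y_i$ the weight $i$. Up to a common sign, which we absorb into the $y_i$, we have $dy_i=\nu_i$, where
\[\nu_i=\sum_{j+h=i}y_jy_h .\]
The cycle $\nu_{q-1}$ also lies in $T$. In $\Omega\Br B$ it is homologous to $\pm[x^\vee]$, as one sees from the differential of the generator with $q-1$ factors $x$. Therefore
\begin{equation}\label{cycle}
c=d\Big(\sum_{2\leq i<q/2}i\,y_iy_{q-i}\Big)-y_1\nu_{q-1}
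\end{equation}
is a cycle of weight $q$ representing $\pm\eps\in H(B)$.

We claim that $c\in[T,T]$. We have $d(y_iy_{q-i})=\nu_iy_{q-i}-y_i\nu_{q-i}$, and $-i=q-i$ in $k$. If $q$ is even, then $q/2=0$ in $k$. Hence, modulo commutators,
\[c\equiv\sum_{i=2}^{q-1}i\,\nu_iy_{q-i}=-\sum_{j+h+i=q}i\,y_jy_hy_i .\]
Rotating a word of three odd letters produces no sign. In an orbit consisting of three words, the coefficients $i$ add up to $q=0$. A word fixed by rotation occurs only for $q=9$, and then $i=3=0$. This proves the claim.

Let $A$ be the algebra attached to $c$ by Proposition \ref{testalgebra}. It has dimension $2q-2$. Since $d$ is quadratic and $c$ is cubic, $\alpha$ can be chosen quadratic, and then $\beta$ only contributes to $m_3$. So $A$ is minimal, and its product is that of $E$. In particular, all basis vectors of $A$ other than $1$ annihilate $\eps$, and the same holds in $B$.

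Put $\gamma=\eps\otimes\eps$. It is annihilated by a complement of the unit in $H(A\otimes_0B)$. Hence any non-degenerate invariant form on this algebra has $\langle1,\gamma\rangle\neq0$.

Suppose that $A\otimes_0B$ is quasi-isomorphic to an admissible cyclic algebra $C$. Pushing $z$ forward, as in Corollary \ref{detect}, gives a chain in $\Cyc C$ whose boundary has length one and represents $\pm\gamma$. This contradicts Lemma \ref{obstruction}.
\end{proof}

\begin{rmk}\label{nonunital}
The implication (i)$\Rightarrow$(ii) of Theorem \ref{main} is false without a unit. Let $B'$ have basis $x,x^\vee$, with the inner product and the operation $m_{q-1}$ above, and no other operation. If $H$ is a minimal model of a cyclic algebra $A$, the only operation of $H\otimes_0B'$ is $(\text{product})\otimes m_{q-1}$, which is cyclic. Splitting $A=H\oplus H^\perp$, as in the proof of Proposition \ref{sufficient}, shows that $B'$ satisfies (i).

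The algebra $T$ above is also contained in $\Omega\Br B'$. A strict model of $B'$ would therefore give a functional $uv\mapsto\langle u,v\rangle$ on $T^{\geq2}$ which kills $[T,T]$ and $d(T^{\geq2})$. By (\ref{cycle}) it would kill $y_1\nu_{q-1}$. But its value there is $\pm\langle x,x^\vee\rangle\neq0$.
\end{rmk}

\section{Cyclic diagonals over a ring}\label{rings}

A cyclic diagonal \emph{up to arity $n$} over $R$ consists of elements $\Delta(c_m)\in\Aii(m)\otimes\Aii(m)$ of degree $m-2$, with coefficients in $R$, for $2\leq m\leq n$. We require that $\Delta(c_2)=c_2\otimes c_2$, that $\partial\Delta(c_m)=\Delta(\partial c_m)$, and that $\Delta(c_m)$ is fixed by $t=(-1)^mr\otimes r$. Recall that the cells of the $m$-th associahedron are the dissections of an $(m+1)$-gon, and that $r$ rotates the polygon.

\begin{proof}[Proof of Theorem \ref{diagonal}]
Suppose that $\Delta$ exists, and let $q=m+1$ be a power of a prime $p$ with $4\leq q\leq n+1$. The component of $\Delta(c_m)$ with second factor of degree zero has the form $c_m\otimes v$. By (\ref{counit}) we have $\pi(v)=1$, and by cyclicity $rv=v$.

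The composites of $c_2$ form a basis of the degree zero part of $\Aii(m)$, which $r$ permutes without signs. They correspond to the triangulations of a $q$-gon. No triangulation is fixed by $r$: otherwise every vertex would be cut off by a chord joining its two neighbors, and for $q\geq4$ two consecutive such chords cross. So the size of every orbit is divisible by $p$, and $1=\pi(v)\in pR$.

For the converse we may assume that $R$ is the subring of $\mathbb{Q}$ obtained by inverting the stated prime powers. Suppose that $\Delta$ is defined in arities below $m$, where $3\leq m\leq n$, and put $C=\Aii(m)\otimes\Aii(m)$. As in \cite{AT}, the element $o=\Delta(\partial c_m)$ is a $t$-invariant boundary, and we need an invariant primitive. If $m+1$ is invertible in $R$, we average any primitive. The only other case is $m+1=6$ with $3$ not invertible.

In that case $2$ is invertible, so it is enough to find a primitive fixed by the element $g=t^2$ of order three. Put $\Sigma=1+g+g^2$. No dissection of a hexagon by one or two chords is fixed by $g$. Hence $C_4$ and $C_5$ are free modules over $R[\langle g\rangle]$. The top degree $C_6$ is $R$ with the trivial action, and $C$ is exact in positive degrees.

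Starting from a primitive $\gamma_3\in C_3$ of $o$, we can successively find $\gamma_i\in C_i$ with
\[(1-g)\gamma_3=\partial\gamma_4,\qquad \Sigma\gamma_4=\partial\gamma_5,\qquad (1-g)\gamma_5=\partial\gamma_6 .\]
Then $3\gamma_6=\Sigma\gamma_6$ is a cycle in $C_6$, so $\gamma_6=0$. Thus $\gamma_5$ is invariant, and by freeness $\gamma_5=\Sigma\eta_5$ for some $\eta_5\in C_5$. Now $\Sigma(\gamma_4-\partial\eta_5)=0$, so by freeness again $\gamma_4-\partial\eta_5=(1-g)\eta_4$ for some $\eta_4\in C_4$. The element $\gamma_3-\partial\eta_4$ is a primitive of $o$ fixed by $g$.
\end{proof}

In particular, the primes $2$ and $5$ in the denominators of the formulas of \cite{AT} for $\Delta(c_3)$ and $\Delta(c_4)$ are unavoidable, while the prime $3$ is first needed for $\Delta(c_8)$.

\end{document}
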